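# A crown theorem for all adjoint orbits and all invariant cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Crown Theorem of Morinelli, Neeb and Ólafsson describes how the adjoint orbit of a causal Euler element meets the real tube over the maximal invariant cone. We extend it to every adjoint orbit and every invariant cone. We determine which orbits meet a tube, parametrize the intersection, and compute its homotopy type. The main step is a convexity theorem: on a minimal non-compactly causal symmetric space $G/H$, the region where the vector field of an arbitrary $x\in\mathfrak g$ is future timelike is geodesically convex. We also show that each element of a tube commutes with exactly one point of the Matsuki crown.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a real semisimple Lie algebra with Killing form $\kappa$, Cartan involution $\theta$ and Cartan decomposition $\mathfrak k\oplus\mathfrak p$. Let $h\in\mathfrak p$ be an Euler element, so that $\operatorname{ad}h\ne0$ has the eigenspace decomposition $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Put $\tau_h=e^{\pi i\operatorname{ad}h}$ and $\tau=\theta\tau_h$. Let $\mathfrak h$ and $\mathfrak q$ be the $+1$ and $-1$ eigenspaces of $\tau$, and let $p_{\mathfrak q}$ be the projection onto $\mathfrak q$ along $\mathfrak h$. Writing $\mathfrak h_{\mathfrak k}=\mathfrak h\cap\mathfrak k$ and so on, we have
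$$\mathfrak g_0=\mathfrak h_{\mathfrak k}\oplus\mathfrak q_{\mathfrak p},\qquad \mathfrak g_1\oplus\mathfrak g_{-1}=\mathfrak h_{\mathfrak p}\oplus\mathfrak q_{\mathfrak k}.$$

Let $G=\operatorname{Inn}(\mathfrak g)\subset GL(\mathfrak g)$, so that $\exp y=e^{\operatorname{ad}y}$, and let $K=G^\theta$. We write $\mathcal O_x=Gx$ for the orbit of $x$ and $G^x$ for its stabilizer. Put $H=\exp(\mathfrak h_{\mathfrak p})K^h$. Its identity component is $H_e=\operatorname{Inn}_{\mathfrak g}(\mathfrak h)$. The space $M=G/H$ is the minimal causal symmetric space of [MNO23]. It has base point $o=eH$ and exponential map $\operatorname{Exp}y=\exp(y)o$ for $y\in\mathfrak q$.

Let $C^{\min}$ be the closed convex cone generated by $H_eh$. Put
$$C^{\max}=\{v\in\mathfrak q:\kappa(v,C^{\min})\ge0\},\qquad \Lambda=\text{the interior of }C^{\max}\text{ in }\mathfrak q.$$
Call $U\subset\Lambda$ **admissible** if it is nonempty, open, convex and $H_e$-invariant.

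Every semisimple non-compactly causal symmetric Lie algebra $(\mathfrak g,\tau,C)$ for which $\mathfrak h$ contains no noncompact ideal of $\mathfrak g$ arises in this way, with $C^{\min}\subset C\subset C^{\max}$ [MNO23, Thm. 4.5 and §3.5.2]. So the interior $C^\circ$ of every causal cone is admissible. Riemannian ideals are allowed.

For admissible $U$ and $x\in\mathfrak g$, define the **tube** and the **positivity domain**
$$\mathcal T_U=\mathfrak h+U,\qquad W_U(x)=\{go\in M: g^{-1}x\in\mathcal T_U\}.$$
For $U=C^\circ$, the latter is the set where the vector field generated by $x$ is future timelike. Put
$$\omega(y)=\max\{|\operatorname{Im}\mu|:\mu\in\operatorname{Spec}(\operatorname{ad}y)\}.$$
The **Matsuki crown** (cf. [Ma03]) is
$$\mathcal C=H_e\,e^{\operatorname{ad}\Omega}h=H\,e^{\operatorname{ad}\Omega}h,\qquad \Omega=\{y\in\mathfrak q_{\mathfrak k}:\omega(y)<\pi/2\}.$$

### Previous results

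- Neeb and Ólafsson [NO23] treated the modular case, in which $\mathfrak h$ contains an Euler element. They showed that $\mathcal C$ is the connected component of $h$ in $\mathcal O_h\cap\mathcal T_{C^\circ}$.
- The Crown Theorem [MNO23, Thm. 6.6] drops modularity, but assumes that $C=C^{\max}$ and that there are no Riemannian ideals. Its conclusion can fail for $C^{\min}$ [MNO23, Ex. 6.8].
- The strongest result I know is in [MNO24, §7]. For simple $\mathfrak g$, the Euler elements in $\mathcal T_\Lambda$ form a connected set, so $\mathcal O_h\cap\mathcal T_\Lambda=\mathcal C$. Moreover, the wedge region $W_\Lambda(h)$ is connected. That paper also gives a polar decomposition of this region.

Positivity regions in causal Makarevič spaces are determined in [Ne26]. All of these results concern Euler elements, which form finitely many adjoint orbits.

### New results

Write $x_{\rm hyp}$ for the hyperbolic part in the Jordan decomposition of $x$. A geodesic segment in $M$ has the form $t\mapsto g\operatorname{Exp}(ty)$, $0\le t\le1$, with $y\in\mathfrak q$. Call it **short** if $\omega(y)<\pi$.

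**Theorem A.** *Let $U$ be admissible and let $x\in\mathfrak g$ be arbitrary.*

1. *$\mathcal O_x$ meets $\mathcal T_U$ if and only if $x_{\rm hyp}$ is conjugate to an element of $U$.*
2. *Any two points of $W_U(x)$ are joined by exactly one short geodesic segment. This segment lies in $W_U(x)$, and no other geodesic segment between the two points does.*
3. *Let $x\in\mathcal T_U$. Then*
$$D=\{y\in\mathfrak q:\ \omega(y)<\pi,\ \ p_{\mathfrak q}(e^{-\operatorname{ad}y}x)\in U\}$$
*is open and star-shaped about $0$, and $\operatorname{Exp}:D\to W_U(x)$ is a diffeomorphism. In particular,*
$$\mathcal O_x\cap\mathcal T_U=H\{e^{-\operatorname{ad}y}x:y\in D\}.$$
*If $x\in U$, then $D=\{y\in\mathfrak q:\omega(y)<\pi/2,\ \cosh(\operatorname{ad}y)x\in U\}$.*

**Theorem B.** *Let $U$ be admissible.*

1. *Every $x\in\mathcal T_U$ commutes with exactly one point $\sigma(x)\in\mathcal C$. The map $\sigma:\mathcal T_U\to\mathcal C$ is a surjective, $H$-equivariant, real analytic submersion with convex fibres.*
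2. *For $x\in\mathcal T_U$, the set $\mathcal O_x\cap\mathcal T_U$ is homotopy equivalent to $G^{\sigma(x)}/G^x$. It is connected if $x$ is hyperbolic.*

For simple $\mathfrak g$, the element $h$ and a maximal abelian subspace $\mathfrak t\subset\mathfrak q_{\mathfrak k}$ generate a reductive subalgebra [MNO23, Prop. 5.2]. Let $h_0$ be the central component of $h$ in that subalgebra.

**Corollary C.**

1. *Every nonempty finite intersection $\bigcap_i W_{U_i}(x_i)$ is geodesically convex and diffeomorphic to $\mathbb R^{\dim M}$. This applies in particular to intersections of wedge regions.*
2. *$\mathcal O_h\cap\mathcal T_U=H_e\{e^{\operatorname{ad}y}h: y\in\Omega,\ \cosh(\operatorname{ad}y)h\in U\}$. If $\mathfrak g$ is simple and $U=C^\circ$ for a causal cone $C$ with $h\in C^\circ$, then this set equals $\mathcal C$ if and only if $h_0\in C$.*

Since $h_0\in C^{\max}$ [MNO23, Lemma 6.4], Corollary C(2) recovers the Crown Theorem and the equality $\mathcal O_h\cap\mathcal T_\Lambda=\mathcal C$. For simple $\mathfrak g$, C(2) could also be deduced from [MNO24]. The new content is Theorem A, Theorem B and Corollary C(1). To my knowledge, geodesic convexity is new in this generality even for $x=h$ and $U=\Lambda$.

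### Method and credits

The proof combines a maximum principle for Jacobi fields (§3), a fixed point argument (§4) and a Perron–Frobenius estimate (§5).

The maximum principle is an analogue of the convexity of the length of Killing fields in nonpositive curvature [BO69]. For a related statement along timelike geodesics, see [BEOR25]. Invariant barrier functions on the tube are also used in [NO23, MNO23]. Lemma 5 is an infinitesimal version of the fact that a strict compression of a bounded symmetric domain has a fixed point. The map $\sigma$ is modelled on the matrix sign function, and Theorem A(1) extends the inertia theorem of [OS62] (see §8).

## 2. Preliminaries

Put $\langle u,v\rangle=-\kappa(u,\theta v)$, with norm $|\cdot|$. Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing $h$. Then $\mathfrak a\subset\mathfrak q_{\mathfrak p}$. We use the following standard facts.

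**(S1)** The decompositions $G^h=\exp(\mathfrak q_{\mathfrak p})K^h$ and $H=\exp(\mathfrak h_{\mathfrak p})K^h$ are polar decompositions. Moreover $K^h=K^h_eZ_K(\mathfrak a)$. Indeed, maximal abelian subspaces of $\mathfrak q_{\mathfrak p}$ are $K^h_e$-conjugate, and the stabilizer of $h$ in the Weyl group is generated by reflections.

**(S2)** Commuting hyperbolic elements are simultaneously conjugate into $\mathfrak a$. Conjugate elements of $\mathfrak p$ are $K$-conjugate, and conjugate elements of a closed Weyl chamber are equal. Each semisimple element has a conjugate with elliptic part in $\mathfrak k$ and hyperbolic part in $\mathfrak p$.

**(S3)** The closure $\overline{\mathcal O_x}$ contains exactly one orbit of semisimple elements, namely that of the semisimple part $x_s$ [Va77, Part I, §1; RS90].

**(S4)** (Perron–Frobenius [SV70].) Suppose that $e^{tA}$, $t\ge0$, preserves a pointed generating closed convex cone in a finite-dimensional real space. Then $\max\operatorname{Re}\operatorname{Spec}A$ is an eigenvalue of $A$ with an eigenvector in the cone.

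**(S5)** [FK94, §I.3] Let $V$ be an open convex cone with pointed closure. Its characteristic function $\varphi(w)=\int_{V^*}e^{-\xi(w)}d\xi$ is positive, smooth and convex. It tends to $\infty$ at $\partial V$ and is invariant under linear automorphisms of $V$ of determinant one.

The next two lemmas are essentially known (cf. [HO97]). We prove them in the form we need.

**Lemma 1.** *Let $U$ be admissible.*

(a) *For each $v\in\Lambda$ there is $c>0$ with $\kappa(v,e^{\operatorname{ad}a}h)\ge c|a|^2$ for all $a\in\mathfrak h_{\mathfrak p}$.*

(b) *$U=H_e(U\cap\mathfrak a)$. Hence $U$ consists of hyperbolic elements, and $U$ and $\mathcal T_U$ are invariant under $H$ and $\tau_h$.*

(c) *For $w\in\Lambda\cap\mathfrak q_{\mathfrak p}$, the symmetric operator $\operatorname{ad}w$ is positive definite on $\mathfrak g_1$.*

*Proof.* (a) Choose $c>0$ with $v-2ch\in C^{\max}$. Since $\operatorname{ad}a$ is symmetric,
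$$\kappa(v,e^{\operatorname{ad}a}h)\ge2c\langle h,\cosh(\operatorname{ad}a)h\rangle\ge c|[a,h]|^2=c|a|^2.$$

(b) Let $v\in U$. By (a), the function $\kappa(v,\cdot)$ attains a minimum on $H_eh=e^{\operatorname{ad}\mathfrak h_{\mathfrak p}}h$, say at $k$. Then $\kappa(v,[\mathfrak h,k])=0$, so $[k,v]=0$. Thus $v$ is $H_e$-conjugate into $\mathfrak q\cap\mathfrak g_0=\mathfrak q_{\mathfrak p}$, and hence into $\mathfrak a$. The invariance follows from (S1), because $Z_K(\mathfrak a)$ and $\tau_h$ normalize $H_e$ and fix $\mathfrak a$ pointwise.

(c) We may assume $w\in\mathfrak a$. Let $\alpha$ be a restricted root with $\alpha(h)=1$. Choose a root vector $e$ with $[e,-\theta e]=\alpha^\vee$. The element $a=e-\theta e\in\mathfrak h_{\mathfrak p}$ commutes with $h-\frac12\alpha^\vee$. Hence
$$h+\tfrac12(\cosh 2t-1)\alpha^\vee=\cosh(t\operatorname{ad}a)h\in C^{\min}.$$
Letting $t\to\infty$ gives $\alpha^\vee\in C^{\min}$. So $\kappa(w,\alpha^\vee)>0$, that is, $\alpha(w)>0$. ∎

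Let $\mathfrak g^c=\mathfrak h+i\mathfrak q$ and $G^c=\operatorname{Inn}_{\mathfrak g_{\mathbb C}}(\mathfrak g^c)$. Let $\widehat C\subset\mathfrak q+i\mathfrak h$ be the closed convex cone generated by $G^ch$. The centralizer of $ih$ in $\mathfrak g^c$ is the maximal compact subalgebra $\mathfrak h_{\mathfrak k}+i\mathfrak q_{\mathfrak p}$. Therefore $\widehat C$ is pointed ([Vi80]; see [MNO23, §§3.4, 3.5.1]). It is invariant under $H$ and under complex conjugation with respect to $\mathfrak g$. We extend $\kappa$ complex bilinearly.

**Lemma 2.**

(a) *$\operatorname{Re}\kappa(x,z)>0$ for all $x\in\mathcal T_\Lambda$ and $0\ne z\in\widehat C$.*

(b) *For each $y\in\mathfrak q$ there is $0\ne z\in\widehat C$ with $[y,z]=i\omega(y)z$.*

*Proof.* (a) Mostow's decomposition [Mo55] gives $G^c=\exp(\mathfrak h_{\mathfrak p})\exp(i\mathfrak q_{\mathfrak k})K^c$, where the maximal compact subgroup $K^c$ fixes $h$. So every point of $G^ch$ has real part $e^{\operatorname{ad}a}\cos(\operatorname{ad}y)h$ for some $a\in\mathfrak h_{\mathfrak p}$ and $y\in\mathfrak q_{\mathfrak k}$.

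The automorphism $e^{\frac{\pi i}2\operatorname{ad}h}$ fixes $\cos(\operatorname{ad}y)h\in\mathfrak g_0$, and it maps $iy$ to $b=-[h,y]\in\mathfrak h_{\mathfrak p}$. Thus
$$\cos(\operatorname{ad}y)h=\cosh(\operatorname{ad}b)h\in C^{\min}\qquad(y\in\mathfrak q_{\mathfrak k}).\tag{1}$$
It follows that $\operatorname{Re}\widehat C\subset C^{\min}$.

If $z\in\widehat C$ has $\operatorname{Re}z=0$, then $-z=\bar z\in\widehat C$, so $z=0$. For $z\neq0$ we therefore get $\operatorname{Re}\kappa(x,z)=\kappa(p_{\mathfrak q}x,\operatorname{Re}z)>0$.

(b) Let $\mathfrak g_s$ be the ideal generated by $h$. The complementary ideal lies in $\mathfrak g_0$. So the component of $y$ in that ideal lies in $\mathfrak p$ and does not contribute to $\omega(y)$.

The real span of $\widehat C$ has complexification $(\mathfrak g_s)_{\mathbb C}$. On this span, $A=\operatorname{ad}(-iy)$ therefore satisfies $\max\operatorname{Re}\operatorname{Spec}A=\omega(y)$. Since $e^{tA}\in G^c$, (S4) applies. ∎

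From now on $U$ is a fixed admissible set.

## 3. A maximum principle

**Lemma 3.** *There is a smooth, convex, $H_e$-invariant function $f:U\to(0,\infty)$ whose sublevel sets are closed in $\mathfrak q$. For $v\in U$ it satisfies*
$$df_v\big((\operatorname{ad}a)^2v\big)\le0\quad(a\in\mathfrak h),\qquad df_v\big((\operatorname{ad}y)^2v\big)\ge0\quad(y\in\mathfrak q).\tag{2}$$

*Proof.* Let $L$ be the space of directions of affine lines in $U$. It is $H_e$-invariant and $\kappa$-orthogonal to $H_eh$, hence to $[\mathfrak h_{\mathfrak p},h]=\mathfrak q_{\mathfrak k}$. So $L\subset\mathfrak q_{\mathfrak p}$, and $\kappa$ is nondegenerate on both $L$ and $\mathfrak q$. Thus $H_e$ acts with determinant one on $\mathfrak q/L$. Apply (S5) to the cone generated by $(U/L)\times\{1\}$ and put $f(v)=\varphi(v+L,1)$. This function has the stated regularity and invariance.

To prove (2), write $df_v=\kappa(\xi,\cdot)$ with $\xi\in\mathfrak q$. For $w\in\mathfrak g$ put
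$$Q(w)=\kappa\big(\xi,(\operatorname{ad}w)^2v\big)=-\kappa([\xi,w],[v,w]).$$
For $a\in\mathfrak h$ the function $t\mapsto f(e^{t\operatorname{ad}a}v)$ is constant. Its first derivative gives $\kappa([v,\xi],\mathfrak h)=0$, so $[v,\xi]=0$. Its second derivative gives
$$Q(a)=-d^2f_v([a,v],[a,v])\le0.$$

Since $v$ is hyperbolic, $S=\operatorname{sgn}(\operatorname{ad}v)$ is defined and is an odd polynomial in $\operatorname{ad}v$. So $S$ maps $\mathfrak q$ into $\mathfrak h$, is skew for $\kappa$, and commutes with $\operatorname{ad}\xi$. Also $S^2\operatorname{ad}v=\operatorname{ad}v$. For $y\in\mathfrak q$ we obtain
$$0\ge Q(Sy)=-\kappa(S[\xi,y],S[v,y])=\kappa([\xi,y],[v,y])=-Q(y).\qquad∎$$

**Proposition 4.** *A short geodesic segment with both endpoints in $W_U(x)$ lies in $W_U(x)$.*

*Proof.* Since $gW_U(x)=W_U(gx)$, we may assume that the segment is $\operatorname{Exp}(ty)$. The curve $J(t)=p_{\mathfrak q}(e^{-t\operatorname{ad}y}x)$ satisfies $J''=(\operatorname{ad}y)^2J$. Its endpoints $v_0=J(0)$ and $v_1=J(1)$ lie in $U$. We must show that $J([0,1])\subset U$.

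The function $r_t(\zeta)=\sinh(t\zeta)/\sinh\zeta$ is even and holomorphic on $|\operatorname{Im}\zeta|<\pi$. For $0\le s\le1$ put
$$J_s(t)=r_{1-t}(s\operatorname{ad}y)v_0+r_t(s\operatorname{ad}y)v_1\in\mathfrak q.$$
This solves $J_s''=(\operatorname{ad}sy)^2J_s$ with boundary values $v_0,v_1$. The solution is unique, because $\sinh\zeta/\zeta$ has no zero in the strip. Hence $J_1=J$, and $J_0$ is the straight segment from $v_0$ to $v_1$.

The set $I=\{s\in[0,1]:J_s([0,1])\subset U\}$ is relatively open and contains $0$. For $s\in I$, (2) gives
$$(f\circ J_s)''=d^2f_{J_s}(J_s',J_s')+df_{J_s}\big((\operatorname{ad}sy)^2J_s\big)\ge0.$$
So $J_s([0,1])$ lies in $\{f\le\max(f(v_0),f(v_1))\}$. This subset of $U$ is closed in $\mathfrak q$ and does not depend on $s$. Hence $I$ is closed, and $1\in I$. ∎

## 4. Signs and connectedness

Call $k\in\mathcal O_h$ a **sign** of $x\in\mathfrak g$ if $[k,x]=0$ and all eigenvalues of $\operatorname{ad}x$ on $\ker(\operatorname{ad}k-1)$ have positive real part.

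Every $x\in\mathfrak g_0\cap\mathcal T_U$ has sign $h$. Indeed, the symmetric part of $\operatorname{ad}x|_{\mathfrak g_1}$ is $\operatorname{ad}(p_{\mathfrak q}x)|_{\mathfrak g_1}$, which is positive definite by Lemma 1(c).

**Lemma 5.** *Every point of $W_U(x)$ is joined by a path in $W_U(x)$ to a point $go$ with $g^{-1}x\in\mathfrak g_0\cap\mathcal T_U$.*

*Proof.* We may assume that the given point is $o$, so that $v=p_{\mathfrak q}x\in U$. Define a continuous map $\Phi:\mathfrak h_{\mathfrak p}\to\mathfrak h_{\mathfrak p}$ by
$$\langle\Phi(a),b\rangle=-\kappa\big(e^{-\operatorname{ad}a}x,\ b+[h,b]\big)\qquad(b\in\mathfrak h_{\mathfrak p}).$$
The elements $b+[h,b]$ fill $\mathfrak g_1$. So $\Phi(a)=0$ means that $e^{-\operatorname{ad}a}x\in\mathfrak g_0+\mathfrak g_1$.

*Step 1: $\Phi$ has a zero.* Fix $a=a_1-\theta a_1\in\mathfrak h_{\mathfrak p}$ with $a_1\in\mathfrak g_1$, and put $\psi(t)=\kappa(v,e^{t\operatorname{ad}a}h)$. Then
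$$\langle\Phi(a),a\rangle=\psi'(1)-\kappa(x,a).$$
By Lemma 1(b), $w=\frac12(1+\tau_h)e^{-t\operatorname{ad}a}v$ lies in $U\cap\mathfrak q_{\mathfrak p}$. Since $\tau_h$ fixes $(\operatorname{ad}a)^2h$, Lemma 1(c) gives
$$\psi''(t)=\kappa\big(w,(\operatorname{ad}a)^2h\big)=2\langle[w,a_1],a_1\rangle\ge0.$$
Hence $\psi'(1)\ge\psi(1)-\psi(0)$. Lemma 1(a) now yields
$$\langle\Phi(a),a\rangle\ge c|a|^2-|x||a|-\kappa(v,h),$$
which is positive for large $|a|$. By Brouwer's theorem, $\Phi$ has a zero $a$.

*Step 2: the path.* Write $e^{-\operatorname{ad}a}x=x_0+x_1$ with $x_j\in\mathfrak g_j$. This element lies in $\mathcal T_U$, which is convex and $\tau_h$-invariant. So $x_0+tx_1\in\mathcal T_U$ for $|t|\le1$.

In particular $x_0\in\mathfrak g_0\cap\mathcal T_U$, so $\operatorname{ad}x_0$ is invertible on $\mathfrak g_1$. Choose $n\in\mathfrak g_1$ with $[n,x_0]=x_1$, and put $g_t=\exp(a)\exp(tn)$. Since $\mathfrak g_1$ is abelian, $g_t^{-1}x=x_0+(1-t)x_1$. The path $g_to$, $0\le t\le1$, starts at $o$ and has the required properties. ∎

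**Lemma 6.** *An element $x\in\mathfrak g$ has at most one sign.*

*Proof.* Let $k$ and $k'$ be signs of $x$. Both commute with $x_{\rm hyp}$. The eigenvalues of $\operatorname{ad}x_{\rm hyp}$ are positive on $\ker(\operatorname{ad}k-1)$. By $\kappa$-duality they are negative on $\ker(\operatorname{ad}k+1)$. Hence the centralizer of $x_{\rm hyp}$ centralizes $k$, and $[k,k']=0$.

By (S2) we may assume that $x_{\rm hyp},k,k'\in\mathfrak a$. Choose a positive system for which $x_{\rm hyp}$ is dominant. A root with $\alpha(k)=-1$ has $\alpha(x_{\rm hyp})<0$, so it is negative. Thus $k$ is dominant, and so is $k'$. They are conjugate, hence equal. ∎

**Proposition 7.** *If $W_U(x)$ is nonempty, it is connected.*

*Proof.* By Lemma 5 it suffices to join points $g_1o$ and $g_2o$ with $g_j^{-1}x\in\mathfrak g_0\cap\mathcal T_U$. Both $g_1h$ and $g_2h$ are signs of $x$, so $g_1^{-1}g_2\in G^h$ by Lemma 6. By (S1), $g_2o=g_1\operatorname{Exp}y$ for some $y\in\mathfrak q_{\mathfrak p}$. Since $\omega(y)=0$, Proposition 4 applies. ∎

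## 5. Properness

Let $x\in\mathcal T_U$ and $W=W_U(x)$. The set $D$ of Theorem A is
$$D=\{y\in\mathfrak q:\omega(y)<\pi,\ \operatorname{Exp}y\in W\}.$$
It is open, and it is star-shaped about $0$ by Proposition 4.

**Proposition 8.** *The map $\operatorname{Exp}:D\to W$ is proper.*

*Proof.* Let $y_n\in D$ with $\operatorname{Exp}y_n\to go\in W$. Using a local section of $G\to M$, write $\exp y_n=g_n\ell_n$ with $g_n\to g$ and $\ell_n\in H$. Put $\omega_n=\omega(y_n)$.

*Step 1: $\sup_n\omega_n<\pi$.* Otherwise we pass to a subsequence with $\omega_n\to\pi$. By Lemma 2(b) there are unit vectors $z_n\in\widehat C$ with $[y_n,z_n]=i\omega_nz_n$. We may assume that $z_n\to z\in\widehat C\setminus\{0\}$. Since $g_n^{-1}=\ell_ne^{-\operatorname{ad}y_n}$, we have
$$e^{i\omega_n}g_n^{-1}z_n=\ell_nz_n\in\widehat C.$$
In the limit, $-g^{-1}z\in\widehat C$. Both $x$ and $g^{-1}x$ lie in $\mathcal T_U$, so Lemma 2(a) gives
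$$\operatorname{Re}\kappa(x,z)>0\quad\text{and}\quad-\operatorname{Re}\kappa(x,z)=\operatorname{Re}\kappa(g^{-1}x,-g^{-1}z)>0.$$
This is a contradiction. Fix $\delta\in(0,1)$ with $\omega_n\le\pi-\delta$ for all $n$.

*Step 2: $(y_n)$ is bounded.* Since $H$ commutes with $\tau$,
$$T_n:=e^{2\operatorname{ad}y_n}=g_n\tau g_n^{-1}\tau\ \longrightarrow\ T:=g\tau g^{-1}\tau\in\operatorname{Aut}(\mathfrak g).$$
So the real parts of the eigenvalues of $\operatorname{ad}y_n$ are uniformly bounded. The imaginary parts are bounded by $\pi$.

Choose a closed disc $\Delta$ centred at $1$ on which $|\arg\zeta|<\delta$ and which contains no eigenvalue of $T$ other than $1$. Let $P_n$ (for large $n$) and $P$ be the Riesz projections of $T_n$ and $T$ for $\Delta$. Then $P_n\to P$.

Let $\mu\in\operatorname{Spec}(\operatorname{ad}y_n)$ with $e^{2\mu}\in\Delta$. The bound $|\operatorname{Im}2\mu|\le2\pi-2\delta$ forces $2\mu$ to be the principal logarithm of $e^{2\mu}$. Hence
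$$2(\operatorname{ad}y_n)P_n=\frac1{2\pi i}\oint_{\partial\Delta}\log\zeta\,(\zeta-T_n)^{-1}\,d\zeta,\tag{3}$$
and this is bounded in $n$.

Suppose that, along a subsequence, $|y_n|\to\infty$ and $y_n/|y_n|\to u\ne0$. Then:

- $\operatorname{ad}u$ is nilpotent, because the spectra of $\operatorname{ad}y_n$ are uniformly bounded;
- $u\in P\mathfrak g$, because $P_ny_n=y_n$;
- $[u,P\mathfrak g]=0$, by (3).

So $\operatorname{ad}u\operatorname{ad}w$ is nilpotent for every $w\in P\mathfrak g$, and therefore $\kappa(u,P\mathfrak g)=0$. But $P\mathfrak g$ is the generalized $1$-eigenspace of the $\kappa$-orthogonal map $T$, so $\kappa$ is nondegenerate on it. This gives $u=0$, a contradiction.

By Steps 1 and 2, a subsequence of $(y_n)$ converges to some $y$ with $\omega(y)<\pi$ and $\operatorname{Exp}y=go$. Thus $y\in D$. ∎

## 6. Proof of Theorem A

**Parts (2) and (3).** Let $x\in\mathcal T_U$, with $D$ and $W$ as in §5. Up to translation, the differential of $\operatorname{Exp}$ at $y$ is $\sinh(\operatorname{ad}y)/\operatorname{ad}y$ on $\mathfrak q$. It is invertible when $\omega(y)<\pi$. By Propositions 7 and 8, $\operatorname{Exp}:D\to W$ is a proper local diffeomorphism into a connected manifold. So it is a surjective covering.

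If $y\in D$ and $\operatorname{Exp}y=o$, then $e^{2\operatorname{ad}y}=1$. So $\operatorname{ad}y$ is semisimple with spectrum in $\pi i\mathbb Z$, and $\omega(y)<\pi$ gives $y=0$. The covering thus has one sheet and is a diffeomorphism. Consequently
$$\{g\in G:g^{-1}x\in\mathcal T_U\}=\exp(D)H\cong D\times H.\tag{4}$$
This gives the formula for $\mathcal O_x\cap\mathcal T_U$.

For (2), translate one of the two points to $o$. We have just shown that there is exactly one short segment to the other point, and it lies in $W$. Now suppose that $\operatorname{Exp}([0,1]y)\subset W$ and $\omega(y)\ge\pi$. Put $t_0=\pi/\omega(y)\le1$. Then $ty\in D$ for $0\le t<t_0$ and $\operatorname{Exp}(t_0y)\in W$, but $t_0y\notin D$. This contradicts properness. So every geodesic segment in $W$ is short.

If $x\in U$, then $p_{\mathfrak q}(e^{-\operatorname{ad}y}x)=\cosh(\operatorname{ad}y)x$, so $D=-D$. For $y\in D$, the segment $\operatorname{Exp}([-1,1]y)$ then lies in $W$ and is therefore short. This means $\omega(2y)<\pi$, which proves the last claim of (3).

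**Part (1), sufficiency.** Suppose that $x_{\rm hyp}$ is conjugate into $U$. By Lemma 1(b) and (S2), we may assume that $x_{\rm hyp}\in U\cap\mathfrak a$ and that the elliptic part of $x$ lies in $\mathfrak k$. By Lemma 1(c), the centralizer of $x_{\rm hyp}$ lies in $\mathfrak g_0$. So the elliptic part lies in $\mathfrak k\cap\mathfrak g_0\subset\mathfrak h$, and $x_s\in\mathcal T_U$. The tube is open and $x_s\in\overline{\mathcal O_x}$, so $\mathcal O_x$ meets $\mathcal T_U$.

**Part (1), necessity.** By Lemma 5 we may assume that $x\in\mathfrak g_0\cap\mathcal T_U$. Write the elements of $Z=\overline{G^hx}\cap\mathcal T_U$ as $a+v$, with $a\in\mathfrak h_{\mathfrak k}$ and $v\in U\cap\mathfrak q_{\mathfrak p}$. They satisfy $|v|^2-|a|^2=\kappa(x,x)$. Hence
$$F(a+v)=f(v)+|v|^2$$
has compact sublevel sets on $Z$. Let $a+v$ be a minimum point of $F$, and put $y=[a,v]\in\mathfrak q_{\mathfrak p}$.

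For small $|t|$ the curve $e^{-t\operatorname{ad}y}(a+v)$ lies in $Z$. At $t=0$ its $\mathfrak q$-component has derivative $(\operatorname{ad}a)^2v$. By (2) and the skew-symmetry of $\operatorname{ad}a$,
$$0=df_v\big((\operatorname{ad}a)^2v\big)+2\langle v,(\operatorname{ad}a)^2v\rangle\le-2|y|^2.$$
So $[a,v]=0$, and $a+v$ is semisimple with hyperbolic part $v\in U$. By (S3), $a+v$ is conjugate to $x_s$. Hence $x_{\rm hyp}$ is conjugate to $v$. ∎

## 7. Proofs of Theorem B and Corollary C

By Lemmas 5 and 6, each $x\in\mathcal T_U$ has a unique sign. Call it $\sigma(x)$. Uniqueness shows that $\sigma$ is $H$-equivariant and that $G^x\subset G^{\sigma(x)}$.

**The sign lies in $\mathcal C$.** Write $x=g^{-1}x_0$ with $x_0\in\mathfrak g_0\cap\mathcal T_U$. Then $m=go$ lies in $W_U(x_0)$. The automorphism $\tau_h$ induces an involution $\iota$ of $M$ that preserves geodesics and preserves $W_U(x_0)$.

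Let $\gamma:[-1,1]\to W_U(x_0)$ be the geodesic from $\iota(m)$ to $m$. Its uniqueness gives $\iota(\gamma(t))=\gamma(-t)$. By Theorem A(3) for $x_0$, we have $\gamma(0)=\operatorname{Exp}b$ for a unique $b$ with $\omega(b)<\pi$. Since $\iota$ fixes $\gamma(0)$, we get $\tau_hb=b$, so $b\in\mathfrak q_{\mathfrak p}$.

Write $\gamma(t)=\exp(b)\operatorname{Exp}(ty)$. Then $\tau_hy=-y$, and $\omega(2y)<\pi$ because $\gamma$ is short. So $y\in\Omega$. Finally, $g=\exp(b)\exp(y)\ell$ for some $\ell\in H$, and
$$\sigma(x)=g^{-1}h=\ell^{-1}e^{-\operatorname{ad}y}h\in\mathcal C.$$

**Uniqueness in $\mathcal C$.** Suppose that $k\in\mathcal C$ commutes with $x\in\mathcal T_U$. After applying an element of $H$, we have $k=e^{\operatorname{ad}y}h$ with $y\in\Omega$. Then $x'=e^{-\operatorname{ad}y}x\in\mathfrak g_0$. Both $e^{\operatorname{ad}y}x'=x$ and $e^{-\operatorname{ad}y}x'=\tau_hx$ lie in $\mathcal T_U$. Since $\omega(2y)<\pi$, Proposition 4 gives $x'\in\mathcal T_U$. So $x'$ has sign $h$, and $k=\sigma(x)$.

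In particular, $\sigma^{-1}(k)=\mathcal T_U\cap\ker(\operatorname{ad}k)$ is convex.

**Surjectivity.** Let $y\in\Omega$ and $v\in U\cap\mathfrak a$. The operator $\cosh(\operatorname{ad}y)$ is invertible and preserves $\mathfrak q_{\mathfrak p}$. The element $e^{\operatorname{ad}y}\cosh(\operatorname{ad}y)^{-1}v$ has $\mathfrak q$-component $v$ and commutes with $e^{\operatorname{ad}y}h$. By equivariance, $\sigma$ maps onto $\mathcal C$.

**Analyticity.** Let $\mathfrak g_0^+\subset\mathfrak g_0$ be the open set of elements with sign $h$. The map
$$G\times_{G^h}\mathfrak g_0^+\to\mathfrak g,\qquad[g,x]\mapsto gx,$$
is injective by Lemma 6. It is a local analytic diffeomorphism, because $\operatorname{ad}x$ is invertible on $\mathfrak g_{\pm1}$. The sign is the inverse of this map followed by the bundle projection onto $G/G^h=\mathcal O_h$. So $\sigma$ is an analytic submersion. This proves B(1).

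**Homotopy type.** After replacing $x$ by a conjugate, we may assume that $x\in\mathfrak g_0\cap\mathcal T_U$. Then $\sigma(x)=h$. Let $Y=\exp(D)H$ be the set in (4). Since $\omega$ vanishes on $\mathfrak q_{\mathfrak p}$,
$$Y\cap G^h=\exp(D\cap\mathfrak q_{\mathfrak p})K^h.$$
Each of $Y$, $Y\cap G^h$ and $G^h$ deformation retracts onto $K^h$. So the inclusions
$$Y\supset Y\cap G^h\subset G^h$$
are homotopy equivalences. They are also maps of principal $G^x$-bundles for left multiplication. Hence they induce homotopy equivalences of the base manifolds:
$$\mathcal O_x\cap\mathcal T_U\cong G^x\backslash Y\simeq G^x\backslash G^h\cong G^h/G^x.$$

If $x$ is hyperbolic, it is $G^h$-conjugate to an element of $\mathfrak a$. The stabilizer of that element contains $Z_K(\mathfrak a)$, which meets every component of $G^h$ by (S1). So $G^h/G^x$ is connected. This proves B(2). ∎

**Proof of Corollary C.** (1) By Theorem A(2), two points of the intersection are joined by a unique short segment, and it lies in every $W_{U_i}(x_i)$. Translate so that the intersection contains $o$, and let $D_i$ be the corresponding sets from A(3). Then $\operatorname{Exp}$ maps $\bigcap_iD_i$ diffeomorphically onto the intersection. The set $\bigcap_iD_i$ is open and star-shaped, hence diffeomorphic to $\mathbb R^{\dim M}$.

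(2) An element of $\mathcal O_h$ is its own sign, so $\mathcal O_h\cap\mathcal T_U=\mathcal C\cap\mathcal T_U$. The formula follows from $p_{\mathfrak q}(e^{\operatorname{ad}y}h)=\cosh(\operatorname{ad}y)h$.

Now let $\mathfrak g$ be simple. We have $\Omega=K^h_e(\Omega\cap\mathfrak t)$. By [MNO23, Lemma 5.1, Prop. 5.2 and the proof of Thm. 6.6], there are linear coordinates $y_1,\dots,y_s$ on $\mathfrak t$ and a decomposition $h=h_0+h_1+\dots+h_s$ such that
$$\omega(y)=\max_j|y_j|,\qquad\cosh(\operatorname{ad}y)h=h_0+\sum_{j=1}^s\cos(y_j)h_j.$$
Replacing $y$ by $iy$ and using (1) gives $h_0+\sum_j\cosh(y_j)h_j\in C^{\min}$ for all $y\in\mathfrak t$. Hence $h_j\in C^{\min}$ for $j\ge1$.

If $\mathcal C\subset\mathcal T_{C^\circ}$, letting all $y_j\to\pi/2$ shows that $h_0\in C$. Conversely, let $h_0\in C$ and $y\in\Omega\cap\mathfrak t$, and put $c=\min_j\cos y_j>0$. Then
$$\cosh(\operatorname{ad}y)h=ch+(1-c)h_0+\sum_{j=1}^s(\cos y_j-c)h_j\in C^\circ.\qquad∎$$

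## 8. Examples and remarks

**The intersection can be disconnected.** Let $\mathfrak g=\mathfrak{sl}_3(\mathbb R)$, $h=\frac13\operatorname{diag}(1,1,-2)$ and $x=h+E_{12}-E_{21}$. Then $G^h\cong GL_2(\mathbb R)$ and $G^x\cong\mathbb C^\times$. By Theorem B, $\mathcal O_x\cap\mathcal T_\Lambda$ has exactly two components, although $W_\Lambda(x)$ is geodesically convex.

**The inertia theorem.** Let $\mathfrak g=\mathfrak{sl}_{p+q}(\mathbb C)$, $\mathfrak h=\mathfrak{su}(p,q)$ and $J_0=\operatorname{diag}(1_p,-1_q)$. Take $U=\{v\in\mathfrak q:J_0v>0\}$. Then $W_U(x)$ is the set of Hermitian matrices $J$ of signature $(p,q)$, modulo positive scalars, with $Jx+x^*J>0$. Theorem A(1) says that such a $J$ exists exactly when $x$ has $p$ eigenvalues in the open right half plane and $q$ in the open left half plane. This is the inertia theorem of [OS62] for traceless matrices.

**Coverings and centres.** A nonempty $W_U(x)$ is simply connected. So on any covering space of $M$, the positivity domain of $x$ is a disjoint union of geodesically convex copies of $W_U(x)$.

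The results also cover reductive algebras $\mathfrak g\oplus\mathfrak z$ with $\tau=-1$ on the centre $\mathfrak z$ and an invariant cone $C\subset C^{\max}+\mathfrak z$. The positivity domain of $x+z$ in $M\times\mathfrak z$ is $W_U(x)\times\mathfrak z$, where $U=\{v\in\mathfrak q:v+z\in C^\circ\}$ is admissible or empty.
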